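\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ttt}[theo]{}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{rems}[theo]{Remarks}
\newtheorem*{qu}{Question}
\newtheorem*{org}{Organisation of the article}
\newtheorem*{conv}{Conventions and notations}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Gm}{\mathbf G_m}
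\newcommand{\Pb}{\mathbf P}
\newcommand{\Ab}{\mathbf A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\title[Plane quartics with prescribed $2$-torsion]{On plane quartics with a prescribed\\ $2$-torsion group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct plane quartics whose Jacobian has a prescribed $2$-torsion group scheme, over every field other than $\F_3$, $\F_5$, $\F_7$ and over semilocal rings whose residue fields are not too small. Characteristic~$2$ is allowed throughout. There, the quartics with given $2$-torsion are parametrised by a rational variety. As an application, we obtain quartics over number fields with prescribed Galois operation on the bitangents and good reduction at~$2$.
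\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a nonsingular plane quartic over a field $k$ and $J$ its Jacobian. In characteristic $\neq2$, the Galois group permutes the $28$ bitangents via a subgroup $G\subset S_{28}$ isomorphic to $\Sp_6(\F_2)$. This operation carries the same information as the group scheme $J[2]$ with its Weil pairing \cite[Section~2]{EJa}. In characteristic~$2$, at most seven bitangents remain \cite{SV}. But $J[2]$ is still a group scheme of order $64$, and it makes sense over any base ring. We therefore take it as the object to be prescribed.

\begin{defi}
An \emph{admissible group} over a scheme $S$ is a finite locally free commutative group scheme $H$ with a pairing $e\colon H\times H\to\mu_2$ that is, fpqc locally on $S$, isomorphic to the $2$-torsion of a principally polarised abelian scheme of relative dimension three, with its Weil pairing. We write $a(H)\le1$ if $\dim\Hom(\alpha_2,H_{\bar s})\le1$ for every geometric point $\bar s$ of characteristic~$2$.
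\end{defi}

Over a field of characteristic $\neq2$, an admissible group is given by an arbitrary continuous homomorphism $\Gal(k^{\rm sep}/k)\to G$, and the condition $a(H)\le1$ is empty.

\begin{qu}
Which admissible groups are the $2$-torsion of the Jacobian of a nonsingular plane quartic?
\end{qu}

T.~Shioda \cite{Sh} and R.~Ern\'e \cite{Er} found quartics over $\Q$ with Galois group $G$. A.-S.~Elsenhans and J.~Jahnel \cite[Theorem~1.2]{EJa} proved that, over an infinite field of characteristic $\neq2$, every homomorphism into the stabiliser $U_{63}\subset G$ of a Steiner hexad occurs. They treated the stabiliser of a Cayley octad in \cite{EJb}. Related results on del Pezzo surfaces with a conic bundle are in \cite{KMSU}. For finite fields of odd characteristic, the answer follows from the classification of degree two del Pezzo surfaces completed by D.~Loughran and A.~Trepalin \cite{LT}. We remove the restrictions on the subgroup and on the characteristic from the theorem of Elsenhans and Jahnel.

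\begin{theo}\label{fields}
Let $k$ be any field other than $\F_3$, $\F_5$, and $\F_7$, and let $H$ be an admissible group over $k$. Then there is a nonsingular plane quartic over $k$ such that $J[2]\cong H$, compatibly with the pairings, if and only if $a(H)\le1$.
\end{theo}

The three excluded fields are true exceptions, by \cite{LT}. The result extends to rings, including those of mixed characteristic $(0,2)$.

\begin{theo}\label{rings}
Let $R$ be a semilocal ring and $H$ an admissible group over $R$ with $a(H)\le1$. Assume one of the following.
\begin{enumerate}
\item[i)] One has $2=0$ in $R$.
\item[ii)] Every finite residue field $k$ of $R$ satisfies $\#k>63$ if its characteristic is odd, and $\#k\ge\#H(k)$ if its characteristic is $2$. (The latter is automatic for $\#k\geq8$.)
\item[iii)] The ring $R$ is local and henselian, with residue field not $\F_3$, $\F_5$, or $\F_7$.
\end{enumerate}
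Then there is a smooth plane quartic over $R$ such that $J[2]\cong H$, compatibly with the pairings.
\end{theo}

Both results come from a description of two moduli spaces. Let $X_H$ classify the quartics with an isomorphism $J[2]\cong H$, and $Y_H$ those that carry, in addition, a flex that is not a hyperflex.

\begin{theo}\label{moduli}
Let $H$ be an admissible group with $a(H)\le1$ over a scheme $S$.
\begin{enumerate}
\item[a)] There is a vector bundle of rank seven on $S$ such that $Y_H$ is the complement of a relative divisor of degree $63$ in the associated $\Pb^6$-bundle.
\item[b)] If $S$ is the spectrum of a field $k$ of characteristic $2$ then $X_H$ itself is isomorphic to an open subscheme of $\Pb^6_k$, and $X_H(k)\neq\emptyset$.
\end{enumerate}
\end{theo}

\begin{rems}
i) Away from the prime $2$, part a) is a twist of the classical description of quartics with a flex by the root system $E_7$, for which see \cite{Lo}, \cite{Sh}, and \cite{Th}. We claim no originality for this mechanism. Shioda's families were used to realise given Galois representations by D.~Rohrlich \cite{Ro}, and cuspidal cubics appear in the recent solution of the inverse Galois problem for degree one del Pezzo surfaces over finite fields \cite{dP1}. The contribution of this article is at the prime $2$, where $H$ is not a twist of one fixed group and the del Pezzo double cover is not available. For the $3$-torsion in genus two, a theory in all characteristics is due to E.~Rains and S.~Sam \cite{RS}, by different methods.

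ii) One may hope that, over any semilocal ring, $H$ comes from a quartic as soon as it does so over each residue field. We do not prove this. For residue fields of characteristic $2$, condition ii) is exactly the limit of what quartics with a flex can achieve, cf.\ Proposition~\ref{small}. We have not optimised the number $63$.
\end{rems}

\begin{org}
Section~\ref{zwei} introduces the moduli spaces and shows that they are smooth. Section~\ref{drei} recalls the $E_7$ construction. Section~\ref{vier} extends it to ordinary reduction at $2$ and shows that such a verification in codimension one suffices. Theorem~\ref{moduli}.a) follows by descent in Section~\ref{fuenf}. Section~\ref{sechs} contains a second construction, particular to characteristic $2$. The existence results are deduced in Section~\ref{sieben} and applied to global fields in Section~\ref{acht}.
\end{org}

\begin{conv}
A \emph{quartic} over $S$ is a smooth proper curve whose geometric fibres are connected and non-hyperelliptic of genus three. Over a semilocal ring, it is defined by a ternary quartic form. A \emph{flex} is a section $P$ whose tangent line cuts out a divisor $3P+Q$, with $Q$ disjoint from $P$. Isomorphisms of admissible groups are required to respect the pairings. The residue fields of a semilocal ring are those at its maximal ideals.
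\end{conv}

\section{Generalities on plane quartics and their $2$-torsion}\label{zwei}

\begin{ttt}[The moduli spaces]
Let $U\subset\Ab^{15}_\Z$ be the affine scheme of quartic forms $f(x,y,z)$ with invertible discriminant. We write $C_f$ for the curve and $J_f$ for its Jacobian. The module $\Lie J_f=H^1(C_f,\cO)=H^2(\Pb^2,\cO(-4))$ has the basis
$$v_1=(x^2yz)^{-1},\qquad v_2=(xy^2z)^{-1},\qquad v_3=(xyz^2)^{-1},$$
dual to $x,y,z$. In this way, $U$ classifies quartics with a basis of $\Lie J$, and the stack of quartics is $\cQ=[U/\GL_3]$.

Let $U'\subset U$ consist of the forms such that $f(x,0,z)=x^3(ax+bz)$, with $b$ a unit. This is an open subscheme of $\Ab^{12}_\Z$. It is a torsor under a Borel subgroup of $\GL_3$ over the stack $\cF$ of quartics with a flex. Thus $\cQ$ and $\cF$ are separated Deligne--Mumford stacks, smooth of relative dimension six over $\Z$.

The morphism $\cF\to\cQ$ is \'etale over $\Z[\frac13]$. Indeed, $\cF$ is locally defined by one equation on the universal curve. On a fibre that is locally the graph of $cx^3+\cdots$, $c\neq0$, this equation is the second Hasse derivative $3cx+\cdots$.

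For $H$ admissible over $S$, we let $X_H$ be the stack over $S$ of pairs $(C,\iota)$, where $C$ is a quartic and $\iota\colon J[2]\to H$ an isomorphism. Put $Y_H:=X_H\times_\cQ\cF$.
\end{ttt}

\begin{ttt}[Infinitesimal automorphisms]\label{infi}
Let $H$ be admissible over a ring $R'$ and $I\subset R'$ be an ideal of square zero. Let $m$ be a biadditive function on $H\times H$ with coefficients in $I$, and write $m^t(g,g'):=m(g',g)$. As $e$ is perfect, there is a unique endomorphism $\delta$ of $H$ such that $e(\delta g,g')=1+m(g,g')$. It vanishes modulo $I$. Hence $1+\delta$ is an automorphism of the group scheme $H$, and
\begin{equation}\label{change}
(1+\delta)^*e=e\cdot(1+m-m^t).
\end{equation}
\end{ttt}

\begin{prop}\label{smooth}
For every admissible group $H$ over $S$, both $X_H$ and $Y_H$ are algebraic spaces, separated, of finite presentation, and smooth of relative dimension six over $S$.
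\end{prop}

\begin{proof}
\emph{First step.} Reductions.

The morphism $X_H\to\cQ_S$ is affine and of finite presentation, since it parametrises isomorphisms of finite locally free group schemes. Over an algebraically closed field, an automorphism of a quartic that is trivial on $J[2]$ is the identity. Indeed, in characteristic $2$, it is trivial on $\Lie J[2]=\Lie J$ and hence on the plane. Otherwise, it fixes all bitangents, four of which are in general position. So $X_H$ and $Y_H$ are separated algebraic spaces.

Where $2$ is invertible, they are \'etale over $\cQ_S$ and $\cF_S$, respectively. Where $3$ is invertible, $Y_H$ is \'etale over $X_H$. It remains to treat $X_H$ at the points of characteristic $2$. By descent and base change, we may assume that $S$ is \'etale over the stack $\mathcal A_3$ of principally polarised abelian threefolds and that $H=A[2]$, for $A$ the universal object. Then $S$ is flat over $\Z$. So, once smoothness is known, the relative dimension may be read off in characteristic~$0$.

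Let $R'$ be an Artin local ring over $S$ with algebraically closed residue field $k$ of characteristic $2$, and $I$ an ideal annihilated by the maximal ideal. We have to lift a given pair $(C,\iota)$ from $R'/I$ to $R'$.

\emph{Second step.} Lifting the curve.

We use two known results. The lifts to $R'$ of an abelian scheme correspond to those of its $2$-divisible group \cite[Theorem~1.2.1]{Ka}. For an extension such as $R'\to R'/I$, the latter correspond bijectively, up to isomorphism, to the lifts of the $2$-torsion as a truncated Barsotti--Tate group \cite[Th\'eor\`eme~4.4 and Corollaire~4.7]{Il}.

Hence there is a lift $J'$ of $J$ with an isomorphism of group schemes $\iota'\colon J'[2]\to H_{R'}$ lifting $\iota$. Via the principal polarisation $\lambda$ of $J$, the dual of $J'$ is a second lift of $J$. The pairing of $H_{R'}$ shows that its $2$-torsion is isomorphic to $J'[2]$, as a lift of $J[2]$. Therefore, $\lambda$ lifts to $J'$.

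The Torelli morphism $\cQ\to\mathcal A_3$ is \'etale, as its cotangent map is the isomorphism $\operatorname{Sym}^2H^0(\omega_C)\to H^0(\omega_C^{\otimes2})$, cf.\ \cite{OS}. So $J'$ is the polarised Jacobian of a lift of $C$.

\emph{Third step.} Correcting the pairing.

Transport the Weil pairing of $J'$ to a pairing $e'$ on $H_{R'}$. Then $e'/e=1+\beta$, with $\beta$ biadditive and zero modulo $I$. That is, $\beta\in I\otimes\Pi\otimes\Pi$, for $\Pi\subset\cO(H_k)$ the space of additive functions.

Both $e$ and $e'$ are commutator pairings of central extensions by $\Gm$, namely of the theta groups of twice the polarisations \cite[\S23]{Mu}. As $\Gm$-torsors over $H_{R'}$ are trivial, these extensions are given by cocycles. Hence $1+\beta=c/c^t$, for a unit $c$ on $H_{R'}\times H_{R'}$. Modulo $I$, the tensor $c$ is symmetric. Since $\cO(H_{R'})$ is a free module, its reduction has a symmetric lift $c_0$. Writing $c=c_0(1+\gamma)$, we find $\beta=\gamma-\gamma^t$.

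Apply a $k$-linear projection $\cO(H_k)\to\Pi$ to both factors. This yields $\beta=m-m^t$, with $m\in I\otimes\Pi\otimes\Pi$. By \eqref{change}, the lift $(1+\delta)\circ\iota'$ respects the pairings.
\end{proof}

\begin{ttt}[Quartic forms in characteristic $2$]
The material of this paragraph and the next lemma is essentially known \cite{SV}, \cite{Wa}, \cite{NR}. Over an $\F_2$-algebra, a quartic form is uniquely written as
$$f=f_h+q(x^2,y^2,z^2),\qquad f_h=yzA_1+zxA_2+xyA_3,$$
where $q$ is a quadratic form and $A_j=h_{j1}x^2+h_{j2}y^2+h_{j3}z^2$. We regard the matrix $h=h(f)$ as the $2$-linear map $v=(x,y,z)\mapsto(A_1,A_2,A_3)$.

The Frobenius of $H^1(C_f,\cO)$ sends $v_i$ to $fv_i^2=\sum_jh_{ji}v_j$. Hence $h$ is the $2$-operation of the restricted Lie algebra $V=\Lie J_f[2]$ \cite[\S15]{Mu}, and depends only on $J_f[2]$. For an admissible group over an algebraically closed field, $\dim\Hom(\alpha_2,H)$ is the corank of this operation. One calls $H$ \emph{ordinary} if the corank is zero.

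The partial derivatives of $f$ are the coordinates of $v\wedge h(v)$. Their zero scheme is denoted by $Z\subset\Pb^2$. The curve $C_f$ is smooth exactly when it is disjoint from $Z$.
\end{ttt}

\begin{lem}\label{forms}
Let $k$ be a perfect field of characteristic $2$ and $h$ a $3\times3$-matrix over $k$. Put $M:=\{v\in\overline k{}^3\mid h(v)=v\}$.
\begin{enumerate}
\item[a)] If $h=h(f)$ for some $f\in U(k)$ then $h$ has rank at least two.
\item[b)] If the rank is at least two then $Z$ is finite of degree seven. Its geometric points are the elements of $M\setminus\{0\}$ and, for rank two, the point $p_0=\ker h$.
\item[c)] If a $k$-rational line is disjoint from $Z$ then, in suitable coordinates, it is given by $y=0$, and $f_h(x,0,z)=bx^3z$ with $b\neq0$. The tangent line at a flex of a smooth quartic is disjoint from $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
a) Otherwise, $Z$ contains a line, which meets $C_f$.

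b) If $h(v)$ is a nonzero multiple of $v$ then exactly one nonzero multiple of $v$ lies in $M$. Moreover, $M$ is an $\F_2$-vector space of dimension at most three. Finally, $Z$ is the zero scheme of a section of the twisted tangent bundle $T_{\Pb^2}(1)$, whose second Chern class is $7$. (This also shows that $Z$ is flat in families.)

c) On the line $y=0$, one has $df_h=(h_{21}x^2+h_{23}z^2)\,d(xz)$. If $h_{21}=h_{23}=0$ then the corresponding plane is stable under $h$, so the line meets $Z$. Otherwise, take the square root of the first factor as the new coordinate $x$. For the last assertion, the only critical point of $x^3(ax+bz)$ is the flex, which is not in $Z$.
\end{proof}

\begin{coro}\label{geom}
Let $H$ be admissible over an algebraically closed field of characteristic $2$. If $X_H\neq\emptyset$ then $a(H)\le1$. If $a(H)\le1$ then $Y_H\neq\emptyset$.
\end{coro}

\begin{proof}
The first claim is Lemma~\ref{forms}.a). For the second, let $h$ be the $2$-operation of $H$. Choose a line disjoint from $Z$ and coordinates as in Lemma~\ref{forms}.c). For a general linear form $m$, the form $f=f_h+y^2m^2$ has no zero on $Z$, so it lies in $U'$.

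By the Ekedahl--Oort classification \cite[Theorem~9.4]{Oo}, the $2$-torsion of a principally polarised abelian threefold is determined, with its pairing, by its elementary sequence. The sequences with $a\le1$ are $(1,2,3)$, $(1,2,2)$, $(1,1,2)$, and $(0,1,2)$. They are distinguished by the $2$-rank $\dim M$. Hence $J_f[2]\cong H$.
\end{proof}

\begin{ttt}[The split ordinary group]\label{ord}
Let $H_0:=\mu_2^3\times(\Z/2\Z)^3$, with the pairing for which the two factors are isotropic and dual to each other. It is acted upon by $N\rtimes\GL_3(\F_2)$, where $N\cong\mu_2^6$ is the group scheme of symmetric homomorphisms $(\Z/2\Z)^3\to\mu_2^3$. Over $\F_2$, this is the whole automorphism group scheme, because $\mu_2^3$ is the kernel of Frobenius.

An ordinary admissible group $H$ over an $\F_2$-scheme is locally isomorphic to $H_0$ in the flat topology. Indeed, locally it is an extension of $(\Z/2\Z)^3$ by an isotropic subgroup $\mu_2^3$, and a basis of the quotient lifts to sections $g_1,g_2,g_3$. One has $e(g_i,g_i)=1$, and adding sections of $\mu_2^3$ achieves $e(g_i,g_j)=1$ for $i<j$.

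The same argument applies over a strictly henselian discrete valuation ring of characteristic $(0,2)$, when the special fibre is ordinary. It gives $H\cong H_0$ after a finite extension of discrete valuation rings. In particular, $H_0$ is admissible over $\Z_{(2)}$.
\end{ttt}

\section{Quartics with a flex I--The construction away from $2$}\label{drei}

Let $I_{1,7}=\langle l,e_1,\ldots,e_7\rangle$ be the Picard lattice of a degree two del Pezzo surface. The orthogonal complement $\Lambda$ of the canonical class is a root lattice of type $E_7$. The group $\overline\Lambda:=\Lambda/2\Lambda^\vee\cong\F_2^6$ is symplectic, its nonzero elements correspond to the $63$ pairs of roots, and $W(E_7)/\{\pm1\}=\Sp(\overline\Lambda)=G$.

Let $\Pb_\Lambda$ be the projective space of lines in $\Hom(\Lambda,\Ga)$ over $\Z[\frac12]$, and $\Pb_\Lambda^\circ$ the complement of the $63$ root hyperplanes. The next result is classical over the complex numbers \cite{Lo}. We include a proof, as we need it over $\Z[\frac12]$.

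\begin{prop}\label{E7}
Over $\Z[\frac12]$, there is a $G$-equivariant isomorphism $Y_{\overline\Lambda}\cong\Pb_\Lambda^\circ$.
\end{prop}

\begin{proof}
Let $(C,P,\iota)$ be given over some base. Locally, $C=C_f$ with $f(x,0,z)=x^3z$. The del Pezzo surface $\Sigma\colon w^2=f$ contains the cuspidal anticanonical curve $\Gamma\colon w^2=x^3z$. A marking $I_{1,7}\cong\Pic\Sigma$ induces, by restriction to $C$, a symplectic isomorphism $\overline\Lambda\to J[2]$ \cite[Proposition~2.14]{EJa}. \'Etale locally, exactly two markings induce $\iota^{-1}$, and the Geiser involution interchanges them. Restriction to $\Gamma$ now yields a homomorphism
$$\chi\colon\Lambda\longrightarrow\Pic^0\Gamma\cong\Ga,$$
which is independent of the choices up to a unit.

Over an algebraically closed field, the triples $(C,P,\iota)$ thus correspond to the marked del Pezzo surfaces with a cuspidal anticanonical curve. Blowing down $e_1,\ldots,e_7$ maps $\Gamma$ isomorphically to a plane cubic with seven smooth points on it. A cubic with such points is the same as a homomorphism $\widetilde\chi\colon I_{1,7}\to\Pic\Gamma$ with $\deg\widetilde\chi(l)=3$ and $\deg\widetilde\chi(e_i)=1$. Two of the points coincide, three are collinear, or six lie on a conic exactly when $\chi=\widetilde\chi|_\Lambda$ annihilates the corresponding root. So general position means that $\chi$ annihilates no root.

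Furthermore, $\widetilde\chi$ amounts to $\chi$ together with the point $\widetilde\chi(e_7)$. In $\operatorname{Aut}\Gamma=\Ga\rtimes\Gm$, the translations move this point transitively and fix $\chi$, while $\Gm$ rescales $\chi$. Consequently, $\chi$ defines an equivariant morphism $Y_{\overline\Lambda}\to\Pb_\Lambda^\circ$ that is bijective on geometric points. Both sides are smooth of relative dimension six over $\Z[\frac12]$, and the generic characteristic is zero. So the morphism is birational, and an isomorphism by Zariski's main theorem.
\end{proof}

\begin{defi}
A \emph{completion} of an algebraic space $Y$ over $S$ is an open immersion into a Severi--Brauer scheme of relative dimension six over $S$, whose image meets every fibre.
\end{defi}

As $Y$ is schematically dense in a completion, there is at most one isomorphism between two completions of $Y$.

Let $H$ be admissible over a scheme on which $2$ is invertible. Twisting Proposition~\ref{E7} by the $G$-torsor of isomorphisms $\overline\Lambda\to H$ gives the \emph{standard completion} of $Y_H$. It carries two natural divisors. One is the complement of $Y_H$, of degree $63$. The other is the quadric defined by the $W(E_7)$-invariant quadratic form.

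\section{Quartics with a flex II--The prime $2$}\label{vier}

\begin{prop}\label{attwo}
The standard completion of $Y_{H_0}$ over $\Q$ extends to a completion over $\Z_{(2)}$.
\end{prop}

\begin{proof}
Write $Y=Y_{H_0}$. By Proposition~\ref{smooth}, it is smooth over $\Z_{(2)}$.

\emph{First step.} The special fibre is irreducible.

It is nonempty by Corollary~\ref{geom}. By \ref{ord}, it is a torsor under the infinitesimal group $N_{\F_2}$ over the space of pairs $(f,P)$, where $h(f)$ is the identity matrix and $P$ is a flex of $C_f$. Send such a pair to its tangent line. In the coordinates of Lemma~\ref{forms}.c), a nonempty geometric fibre of this map consists of the smooth ones among the forms $f_h+ax^4+y^2m^2$, for $m$ linear. It is thus irreducible of dimension four. As the special fibre has pure dimension six, each component dominates the dual plane. Hence there is only one.

\emph{Second step.} Coordinates.

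Identify $H_0(\Q)$ with $\overline\Lambda$. The seven nonzero elements of the isotropic subgroup $\mu_2^3(\Q)$ are represented by roots $\pm\beta_1,\ldots,\pm\beta_7$. Their mutual products are even, hence zero. The reflections in these roots induce the transvections that generate $N(\Q)$. So, in the homogeneous coordinates $\beta_i$ on $\Pb_{\Lambda,\Q}$, the group $N_\Q$ operates through an isomorphism onto $\mu_2^7/\mu_2$. Both groups being diagonalisable, this extends to an isomorphism over $\Z_{(2)}$.

The functions $\beta_i/\beta_j$ are units on $Y_\Q$. The valuation defined by the special fibre is invariant under $\GL_3(\F_2)$. This group is doubly transitive on the seven pairs of roots, so some element sends $\beta_i/\beta_j$ to $\pm\beta_j/\beta_i$. Hence $\beta_i/\beta_j$ has valuation zero, and we obtain a morphism
$$u=(\beta_1:\cdots:\beta_7)\colon Y\longrightarrow\Gm^7/\Gm\subset\Pb^6_{\Z_{(2)}}.$$

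\emph{Third step.} Conclusion.

By flatness, $u$ is $N$-equivariant. In characteristic $2$, the groups $\mu_2^7/\mu_2$ and $\Gm^7/\Gm$ have the same Lie algebra. Thus, equivariance forces the tangent map of $u$ to be surjective along the special fibre. So $u$ is \'etale. It is also separated, and an open immersion on the dense open subspace $Y_\Q$. Therefore, it is an open immersion.
\end{proof}

\begin{lem}[Extension of completions]\label{ext}
Let $S$ be a regular integral noetherian scheme with function field $K$. Let $\varphi\colon Y\to S$ be a smooth separated algebraic space of finite type with a section $\sigma$, and let a completion of $Y_K$ be given. Suppose that, for each point $s\in S$ of codimension one, this completion extends after base change to some discrete valuation ring dominating $\cO_{S,s}$. Then it extends uniquely to a completion of $Y$.
\end{lem}

\begin{proof}
The space $Y$ is regular and integral. Because of $\sigma$, the given completion is $\Pb^6_K$. Let $L$ be the invertible sheaf on $Y$ defined by the closure of a hyperplane, and $E\subset H^0(Y_K,L)$ the seven-dimensional space of linear forms. Let $\cW\subset\varphi_*L$ be the subsheaf of those sections that generically lie in $E$.

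\emph{Uniqueness.} Suppose that an extension $p\colon\cP\to S$ exists. The closure of the hyperplane defines a sheaf $\cO_\cP(1)$ restricting to $L$. Every point of codimension one of $\cP$ lies in $\cP_K$ or in $Y$. Hence $\cW=p_*\cO_\cP(1)$. Thus $\cP=\operatorname{Proj}\operatorname{Sym}\cW$, and the embedding is given by $\varphi^*\cW\to L$.

\emph{Existence.} Let $P^1(L)$ be the bundle of relative $1$-jets of $L$, which has rank seven. Consider the jet map
$$j\colon\varphi^*\cW\longrightarrow P^1(L).$$
On a projective space, the linear forms map isomorphically onto the $1$-jets of $\cO(1)$ at every point. For $s$ of codimension one, the formation of $\cW_s=E\cap(\varphi_*L)_s$ commutes with extensions of discrete valuation rings. So the hypothesis and the uniqueness part show that $j$ is an isomorphism over $\Spec\cO_{S,s}$.

Since $Y$ is normal and flat over $S$, the sheaf $\cW$ is the intersection of its stalks in codimension one. The same holds for the vector bundle $\sigma^*P^1(L)$. Hence $\sigma^*j$ is an isomorphism, and $\cW$ is locally free of rank seven. Now $\det j$ has no zero in codimension one, so $j$ is an isomorphism everywhere.

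This means that $\cW$ generates $L$ and defines an \'etale morphism $Y\to\operatorname{Proj}\operatorname{Sym}\cW$. Being separated and birational, it is an open immersion. It meets every fibre, because of $\sigma$.
\end{proof}

\section{Twisting}\label{fuenf}

\begin{proof}[Proof of Theorem~\ref{moduli}.a)]
\emph{First step.} The universal case.

Let $\mathbf H:=J_f[2]$, for $f$ the tautological form over $U'$. The space $Y:=Y_{\mathbf H}$ has a tautological section. A point of codimension one of $U'$ either has residue characteristic $\neq2$, where the standard completion is available, or is the generic point of $U'_{\F_2}$. At the latter, $\mathbf H$ is ordinary, since ordinary quartics with a flex exist by Corollary~\ref{geom}. There, \ref{ord} and Proposition~\ref{attwo} verify the hypothesis of Lemma~\ref{ext}. We obtain a completion $Y\subset\cP$ over $U'$.

Let $\Delta$ and $\Xi$ be the closures in $\cP$ of the natural divisors of degrees $63$ and $2$ on the generic fibre. As $\Delta$ is disjoint from $Y$, it contains no fibre and is a relative divisor.

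\emph{Second step.} One has $Y=\cP\setminus\Delta$.

The two sides have the same points of codimension one. Suppose that they differ, and let $O$ be the local ring of $\cP$ at a generic point of the difference. It is regular of dimension $d\ge2$, and its punctured spectrum $\Omega$ carries a triple $(C,P,\iota)$. It suffices to extend this triple to $O$, as then the closed point lies in $Y$, a contradiction.

The bundle $\Lie J$ on $\Omega$ is free. For $d=2$, this holds for every vector bundle. For $d\ge3$, the flex and its tangent line provide a full flag, and $\Pic\Omega=H^1(\Omega,\cO)=0$. So $C=C_f$, with $f\in U(\Omega)=U(O)$. The isomorphism $\iota$ extends, too, being a section of an affine scheme.

The closure of $P$ in the regular scheme $C_f$ defines a section of $\Pic^1_{C_f/O}$. By density, it lies in the closed subscheme $C_f$. Thus $P$ extends, and its tangent line cuts out a divisor $3P+Q$. The locus $P=Q$ is defined by one equation and misses $\Omega$, so it is empty.

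\emph{Third step.} Descent.

Let $H$ over $S$ be as in the theorem, and let $S'$ be the $S$-scheme of pairs $(f,\iota)$ with $f\in U'$ and $\iota\colon J_f[2]\cong H$. It is a torsor over $Y_H$ under a Borel group. By Propositions~\ref{smooth} and~\ref{E7} and Corollary~\ref{geom}, $S'\to S$ is smooth and surjective.

For $H=\mathbf H$, this gives the scheme $I$ of isomorphisms $J_{f_1}[2]\cong J_{f_2}[2]$ over $U'\times U'$. Both of its projections to $U'$ are smooth, so $I$ is regular. The two pull-backs of $\cP$ to $I$ are completions of the same space and are standard at the generic points. By the uniqueness in Lemma~\ref{ext}, they are isomorphic. The isomorphism respects $\Delta$ and $\Xi$, as closure commutes with flat pull-back.

Now pull back along $S'\to U'$ and $S'\times_SS'\to I$. We obtain a completion of $Y_H\times_SS'$ with a descent datum, the cocycle condition being automatic. The datum is effective, as the anticanonical sheaf is relatively ample. This yields a completion $\cP_H$ of $Y_H$, a relative divisor $\Delta_H$ of degree $63$ with complement $Y_H$, and an invertible sheaf of degree two, descended from $\cO(\Xi)$. The anticanonical sheaf has degree seven. Hence there is an invertible sheaf of degree one, and $\cP_H$ is the projectivisation of a vector bundle.
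\end{proof}

\section{Quartics in characteristic two}\label{sechs}

In this section, all schemes are over $\F_2$, and $U$ stands for $U_{\F_2}$. Let $H$ be admissible over $S$, with $a(H)\le1$. The $2$-operation of $V=\Lie H$ defines the scheme $Z$, which is finite and locally free of degree seven over $S$. Put
$$\cT:=(\Res_{Z/S}\Gm)/\Gm.$$
This group scheme is the complement of the norm hypersurface in the $\Pb^6$-bundle of lines in $\cO_Z$. It is smooth and affine over $S$. Given a basis of $V$, a point $\xi\in X_H(S)$ determines a form $f_\xi\in U(S)$, which generates $\cO_Z(4)$. We shall extract a canonical square root of $f_{\xi'}/f_\xi$ in $\cT$.

We start with $H=H_0$. Then $Z$ is the set of the seven points $p\in\F_2^3\setminus\{0\}$, and $\cT=\Gm^7/\Gm$. Let $m_p$ be the product of the four linear forms over $\F_2$ that do not vanish at $p$.

\begin{prop}\label{split}
There is a $\GL_3(\F_2)$-equivariant isomorphism
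$$\textstyle\tau\colon X_{H_0}\longrightarrow\{t\in\Gm^7/\Gm\mid\sum_pt_p\neq0\},$$
under which $t$ corresponds to the form $\sum_pt_p^2m_p/\sum_pt_p^2$. The group $N$ operates by translations, via an isomorphism $\theta\colon N\to\mu_2^7/\mu_2$.
\end{prop}

\begin{proof}
One has $m_{(0,0,1)}=xyz(x+y+z)+z^2(x^2+y^2+z^2)$. By symmetry, $h(m_p)=1$ for all $p$. Moreover, $m_p(p')=\delta_{pp'}$. Hence the smooth forms with $h=1$ are the $\sum b_pm_p$, for $b$ in
$$\textstyle U_1:=\{b\in\Gm^7\mid\sum_pb_p=1\}.$$
By \ref{ord}, $X_{H_0}$ is an $N$-torsor over $U_1$. As $\Pic U_1=0$, it is classified by a homomorphism from the character group of $N$ to $\cO(U_1)^*/\cO(U_1)^{*2}=\F_2^7$, the latter having the basis $(b_p)$.

This homomorphism is injective. For, otherwise, the smooth scheme $X_{H_0}$ would be faithfully flat over the non-reduced scheme $U_1\times\mu_2$. The image is thus a $\GL_3(\F_2)$-invariant hyperplane. The only such hyperplane consists of the vectors of even weight. So the torsor is obtained by extracting square roots of the $b_p/b_{p'}$, as asserted. Equivariance holds because square roots are unique on a reduced $\F_2$-scheme.
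\end{proof}

\begin{ttt}[A local model at the non-ordinary locus]\label{model}
Let $D\subset U$ be the divisor $\det h=0$. It is irreducible and smooth, since $f\mapsto h(f)$ is a linear surjection and the rank is at least two on $U$. A general geometric point of $U$ has $h=\diag(1,1,1)$ in a suitable basis, and a general one of $D$ has $h=\diag(1,1,0)$.

Let $U''\subset U$ consist of the forms with $h=\diag(1,1,\pi)$, for a variable $\pi$. Let $R$ be the local ring of $\GL_3\times U''$ at the generic point of the divisor $\pi=0$. By the above, the operation $\GL_3\times U''\to U$ makes $R$ an extension of the local ring of $U$ at $D$, of ramification index one. We use it to check statements at the generic point of $D$.

After a change of basis over $R$, one has $f_h=xyz(x+y+\pi z)$ and
$$\cO_Z=B\times R^3,\qquad B:=R[x,y]/(x^2-\pi x,\ y^2-\pi y).$$
Here, $B$ lies in the chart $z=1$, and $R^3$ corresponds to the three $\F_2$-points on $z=0$. Evaluation at the points $(i\pi,j\pi)$, for $i,j\in\F_2$, identifies $B$ with the ring of all $(u_{ij})\in R^4$ such that
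\begin{equation}\label{cong}
u_{10}\equiv u_{01}\equiv u_{00}\pmod\pi,\qquad\textstyle\sum u_{ij}\equiv0\pmod{\pi^2}.
\end{equation}
In particular, $\cO_Z$ has colength four in $R^7$. The subring $R+\pi B$ is given by the same congruences, with moduli $\pi^2$ and $\pi^3$.
\end{ttt}

Over $U$, let $\cE$ be the rank seven bundle of quartic forms that is spanned by the tautological form $f$ and the six monomials with even exponents.

\begin{lem}\label{Phi}
Over $U$, there is a unique $2$-linear map $\Phi\colon\cO_Z\to\cE$ such that $\Phi(t)|_Z=t^2f$. Let $\mu(t)$ be the coefficient of $f$ in $\Phi(t)$. At each geometric point of $D$, the map $\Phi$ has rank six, and $\mu(t)=t(p_0)^2$.
\end{lem}

\begin{proof}
Outside $D$, restriction $\cE\to\cO_Z(4)$ is an isomorphism, as the basis $(m_p)$ shows. There, $\Phi$ exists and has rank seven.

In the local model, the forms $z^4$, $x^2z^2$, $y^2z^2$, $f_h$ restrict to $1$, $\pi x$, $\pi y$, $\pi xy$ in $B$ and to zero in $R^3$. The forms $x^4$, $y^4$, $x^2y^2$ restrict to elements of $\pi^2B$ and to a basis of $R^3$. Thus
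\begin{equation}\label{Eloc}
\cE_R=(R+\pi B)\times R^3.
\end{equation}
This is a ring, in which $f$ is a unit. For $t=t_0+t_1x+t_2y+t_3xy\in B$, one has
$$t^2=t_0^2+\pi t_1^2x+\pi t_2^2y+\pi^2t_3^2xy.$$
Hence the squares span a submodule of colength one in $\cE_R$. So $\Phi$ extends over $U$, and its determinant vanishes to order one along $D$. As $D$ is smooth, the corank is one at each of its points.

Finally, compare the coefficients of $xy$ in $\Phi(t)|_Z=t^2f$ modulo $\pi^2$. This gives $\mu(t)\equiv t_0^2\pmod\pi$. So the last formula holds generically on $D$, and hence on all of~$D$.
\end{proof}

By uniqueness, $\Phi$ and $\mu$ are compatible with changes of basis. We write $\Phi_\xi$ and $\mu_\xi$ for their pull-backs along $f_\xi$.

\begin{theo}\label{torsor}
There is a morphism $t\colon X_H\times_SX_H\to\cT$, functorial in $H$ and $S$, with the following properties.
\begin{enumerate}
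\item[a)] One has $t(\xi,\xi'')=t(\xi,\xi')\,t(\xi',\xi'')$ and $t(\xi,\xi')^2=f_{\xi'}/f_\xi$.
\item[b)] For $\xi\in X_H(S)$, the map $t(\xi,\cdot)$ is an isomorphism from $X_H$ onto the open subscheme of $\cT$ where $\mu_\xi$ is invertible. The point $t$ corresponds to the form $\Phi_\xi(t)/\mu_\xi(t)$.
\end{enumerate}
\end{theo}

\begin{proof}
\emph{First step.} The ordinary case.

Choose, locally in the flat topology, an isomorphism $H\cong H_0$, and put $t(\xi,\xi'):=\tau(\xi')/\tau(\xi)$. By Proposition~\ref{split}, this is independent of the choice and therefore descends. Since $\mu_\xi(t)=\sum_pf_\xi(p)t_p^2$, the same proposition gives a) and b).

\emph{Second step.} Extension in the universal case.

Let $S=U$, $H=J_f[2]$, and $\xi$ be the tautological section. Then $X:=X_H$ is the scheme of the pairs $(f',\iota)$, where $\iota\colon J_{f'}[2]\to J_f[2]$ respects the given bases of the Lie algebras. It is affine, and smooth over $U$. The morphism $t=t(\xi,\cdot)$ is defined over $U\setminus D$. As $\cT$ is affine and $X$ is normal, it suffices to extend it in codimension one.

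Pass to the local model, and let $R'$ be the local ring of $X_R$ at a generic point $\eta$ of the special fibre. By smoothness, $\pi$ is a uniformiser of $R'$. Formula \eqref{Eloc} shows that $f'/f$ is a unit of $(R'+\pi B_{R'})\times R'^3$. Normalise $t$ by $t_{00}=1$. Then all seven coordinates of $t$ are units, and
$$t_{10}^2\equiv t_{01}^2\equiv1\pmod{\pi^2},\qquad\textstyle(\sum t_{ij})^2\equiv0\pmod{\pi^3}.$$
As squares have even valuation, $t$ satisfies \eqref{cong}. So $t\in\cT(R')$, as required.

\emph{Third step.} The morphism $t\colon X\to\cT$ is \'etale.

The Jacobian determinant may again be checked in codimension one, i.e.\ at $\eta$. The pairing identifies $V$ with $\Hom(H,\Ga)$. By \ref{infi}, applied to the dual numbers, every symmetric tensor $m\in V_R\otimes V_R$ defines an infinitesimal automorphism of $H_R$ respecting $e$. It therefore defines a vector field on $X_R$. Let $\mathfrak a$ be the module of these tensors.

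Over the fraction field of $R$, the basis $v_1,v_2,\pi^{-1}v_3$ is fixed by $h$. Let $\mathfrak n\cong\Lie N\otimes_{\F_2}R$ be the lattice of the symmetric tensors that are integral in this basis. Then $\mathfrak a\subset\mathfrak n$ has colength $1+1+2=4$. By Proposition~\ref{split}, the derivative of $t$ sends the vector field of $m$ to the invariant vector field $d\theta(m)$, and $d\theta$ is an isomorphism $\mathfrak n\to R^7/R$.

Since $t$ is regular at $\eta$, one has $d\theta(\mathfrak a)\subseteq\Lie\cT_R=\cO_Z/R$. Both lattices have colength four in $R^7/R$, so they are equal. Hence the tangent map is surjective at $\eta$.

\emph{Fourth step.} Conclusion.

Being \'etale, separated, and birational, $t$ is an open immersion. Its image lies in $\cT^\circ:=\{\mu\neq0\}$, because $\mu$ has no zero on $\cT|_D$, by Lemma~\ref{Phi}. As $X$ is affine, $\cT^\circ\setminus X$ is empty or of pure codimension one. It is contained in the irreducible divisor $\cT|_D$, which meets $X$. So it is empty.

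The identities in a) and b), as well as the independence of the basis of $V$, are equalities of morphisms on $X$, $X\times_UX$, or $X\times\GL_3$. These schemes are smooth over $U$, so the identities follow from the ordinary case by density. The general case is, locally on the base, a pull-back of the universal one.
\end{proof}

\begin{coro}\label{rat}
Let $R$ be a semilocal $\F_2$-algebra and $H$ be admissible over $R$, with $a(H)\le1$. Then $X_H$ is isomorphic to an open subscheme of $\cT$, and $X_H(R)\neq\emptyset$. In particular, Theorem~\ref{moduli}.b) holds.
\end{coro}

\begin{proof}
The morphism $t$ is a cocycle for the smooth covering $X_H\to\Spec R$. It defines a $\cT$-torsor, which contains $X_H$ as an open subscheme by Theorem~\ref{torsor}.b).

The class of this torsor is annihilated by $7$. Indeed, the seventh power map of $\cT$ factors through $\Res_{Z/R}\Gm$, via $t\mapsto t^7/\operatorname{Nm}(t)$, and $\Pic Z=0$. The class is also annihilated by $2$, since $\cO_Z(4)$ is free and so $t^2=f_{\xi'}/f_\xi$ is a coboundary. Thus the torsor is trivial.

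By the Chinese remainder theorem, it remains to find a point of $X_H$ over each residue field $k$. If $H_k$ is not ordinary then $X_{H_k}$ is all of $\cT_k$, by Lemma~\ref{Phi}. If $k$ is infinite then every dense open subset of $\Pb^6_k$ has a rational point. Finally, let $k$ be finite and $H_k$ be ordinary. By Proposition~\ref{split}, there is exactly one $\xi\in X_H(\overline k)$ such that $f_\xi$ is constant on $M\setminus\{0\}$. This point is Galois invariant.
\end{proof}

\begin{ex}
Let $k$ be any field of characteristic $2$, and fix seven elements $c_p\in k^*$. Then the quartics
$$\textstyle\sum_pc_pt_p^2\,m_p=0,\qquad\text{for }t_p\in k^*\text{ and }\sum_pc_pt_p^2\neq0,$$
all have isomorphic $2$-torsion. If there is such a quartic then every quartic over $k$ with the same $2$-torsion is isomorphic to one of them.
\end{ex}

\section{Finite fields and the existence theorems}\label{sieben}

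\begin{prop}\label{small}
Let $k$ be a field with $q=2^n$ elements and $H$ be admissible over $k$, with $a(H)\le1$. Then $Y_H(k)\neq\emptyset$ if and only if $\#H(k)\le q$.
\end{prop}

\begin{proof}
The Galois module $M=\Hom(H_{\overline k},\Z/2\Z)$ is dual to $H(\overline k)$. So $\#H(k)=2^s$ is the number of Frobenius invariants of $M$. The space $V$ is the direct sum of a part spanned over $\overline k$ by $M$ and a part on which $h$ is nilpotent. The latter contains $p_0$. A linear form on $V$ thus consists of an equivariant additive map $M\to\overline k$ and an arbitrary linear form on the nilpotent part.

Consequently, a $k$-rational line disjoint from $Z$ exists exactly when $M$ embeds equivariantly into $\overline k$. This requires $s\le n$, which proves necessity, by Lemma~\ref{forms}.c). Conversely, let $s\le n$. As $\dim M\le3$, the module $M$ is a sum of at most $\max(s,1)\le n$ cyclic modules. By the normal basis theorem, it embeds into $\overline k$. Choose the corresponding line and coordinates as in Lemma~\ref{forms}.c).

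By Corollary~\ref{rat}, there is some $\xi\in X_H(k)$. We look for a linear form $m$ such that $f':=f_h+y^2m^2$ has no zero on $M\setminus\{0\}$ and, in the non-ordinary case, agrees with $f_\xi$ at $p_0$. The second condition is met by choosing $m$ on the nilpotent part.

For the first, each Galois orbit in $M\setminus\{0\}$ excludes a proportion of at most $q^{-d}$ of the forms $m$, where $d$ is the dimension of its span. For $q\ge8$, these proportions add up to at most $\frac78$. For $q=4$, there are at most three fixed points and at most three further orbits, and $\frac34+\frac3{16}<1$. For $q=2$, one has $s\le1$. The possible lists of dimensions are then $\emptyset$, $(1)$, $(2)$, $(3)$, $(1,2)$, and $(1,2,3)$, so the sum is at most $\frac78$. Hence $m$ exists, and $f'\in U'(k)$.

As $k$ is perfect, the image of $\Phi_\xi$ is a linear subspace of $\cE$. In the ordinary case, it is everything. Otherwise, by Lemma~\ref{Phi}, it is the hyperplane of the forms $cf_\xi+Q^2$, for $Q$ a quadratic form vanishing at $p_0$. In both cases, $f'=\Phi_\xi(t)$ with $\mu_\xi(t)=1$, and $t$ is a unit because $f'$ has no zero on $Z$. Theorem~\ref{torsor}.b) shows that $J_{f'}[2]\cong H$.
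\end{proof}

\begin{proof}[Proof of Theorems~\ref{fields} and~\ref{rings}]
Case i) of Theorem~\ref{rings} is Corollary~\ref{rat}.

In case ii), Theorem~\ref{moduli}.a) gives $Y_H\cong\Pb^6_R\setminus\Delta_H$. Over a residue field with more than $63$ elements, a nonzero form of degree $63$ does not vanish at all rational points. The remaining residue fields are covered by Proposition~\ref{small}. So $Y_H$ has a point over every residue field. By the Chinese remainder theorem, these points lift to a point of $\Pb^6(R)$, which necessarily avoids $\Delta_H$.

In Theorem~\ref{fields}, the necessity of $a(H)\le1$ is Corollary~\ref{geom}. Sufficiency has just been shown, except for small finite fields of odd characteristic. For $q\ge9$, every conjugacy class of $W(E_7)$ is the Frobenius class of a degree two del Pezzo surface over $\F_q$ \cite[Theorem~1.2]{LT}. For $q$ odd, the branch curves of these surfaces realise all conjugacy classes of $G$.

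Finally, case iii) of Theorem~\ref{rings} follows from Theorem~\ref{fields}, since $X_H$ is smooth over $R$.
\end{proof}

\section{An application: Quartics over global fields}\label{acht}

\begin{theo}
Let $K$ be a number field, $\varrho\colon\Gal(\overline K/K)\to G$ a continuous homomorphism, and $\Sigma$ a finite set of finite places. For $v\in\Sigma$, suppose that $\varrho$ restricts to the generic fibre of an admissible group $H_v$ over the completed valuation ring $\cO_v$. Suppose that $a(H_v)\le1$ and that condition ii) of Theorem~\ref{rings} holds.

Then there is a nonsingular plane quartic over $K$ whose bitangents are permuted as described by $\varrho$ and which has, for each $v\in\Sigma$, a smooth plane model over $\cO_v$ with $J[2]\cong H_v$.
\end{theo}

\begin{proof}
Let $H$ be the admissible group over $K$ defined by $\varrho$. By Theorem~\ref{moduli}.a), $Y_H$ is open in $\Pb^6_K$. The proof of Theorem~\ref{rings} shows that $Y_{H_v}(\cO_v)$ is nonempty, and it is open in $Y_H(K_v)$. Weak approximation on $\Pb^6_K$ gives a point of $Y_H(K)$ in all these sets.
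\end{proof}

\begin{coro}
Let $A$ be a principally polarised abelian threefold over $\Q$ with good reduction at $2$. Suppose that the reduction has $a$-number at most one and at most one $\F_2$-rational point of order two. Then $A[2]\cong J[2]$, for the Jacobian of a plane quartic over $\Q$ with smooth reduction at $2$. \qed
\end{coro}

Over global fields of characteristic $2$, no flex is needed, and all local conditions can be met.

\begin{theo}
Let $K$ be a global field of characteristic $2$ and $H$ an admissible group over $K$ with $a(H)\le1$. For finitely many places $v$, let pairs $(C_v,\iota_v)\in X_H(K_v)$ be given. Then there are quartics over $K$ with $J[2]\cong H$ that approximate all the $(C_v,\iota_v)$ arbitrarily well.
\end{theo}

\begin{proof}
By Theorem~\ref{moduli}.b), $X_H$ is open in $\Pb^6_K$ and therefore satisfies weak approximation.
\end{proof}

\end{document}
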